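\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\cx}{{\mathbb C}}
\newcommand{\oR}{{\mathbb R}}
\newcommand{\oP}{{\mathbb P}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ol}{\overline}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Hypercomplex structures and curves]{Invariant hypercomplex structures and algebraic curves: a short proof}
\author{Claude}
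\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bielawski's correspondence between $U(k)$-invariant hypercomplex structures on open subsets of regular semisimple adjoint orbits and real $k$-fold covers $\pi:C\to\oP^1$ of genus $(k-1)^2$. The twistor lines are the $\ast$-representations of $\pi_\ast\sO_C$ on $\cx^k$.
\end{abstract}

\maketitle
\thispagestyle{empty}

By the work of Kronheimer \cite{Kr1,Kr2}, Biquard \cite{Biq} and Kovalev \cite{Kov}, the adjoint orbits of a complex reductive group carry hyperk\"ahler metrics invariant under a maximal compact subgroup. On open subsets of regular orbits, D'Amorim Santa-Cruz \cite{SC} obtained pseudo-hyperk\"ahler metrics from real spectral curves (see also \cite{B07,BF}). For $U(k)$ these curves are $k$-fold covers of $\oP^1$ lying in $T\oP^1$. Bielawski \cite{B} discovered that the embedding in $T\oP^1$ is needed only for the metric: abstract covers of the same degree and genus correspond to invariant hypercomplex structures. The aim of this note is to give a simpler proof of his theorem.

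Fix $k\geq2$ and put $g=(k-1)^2$. An \emph{admissible curve} is a connected reduced lci projective curve $C$ of arithmetic genus $g$, together with a finite flat map $\pi:C\to\oP^1$ of degree $k$ and an antiholomorphic involution $\sigma$ lifting the antipodal map. Write $L(i)=L\otimes\pi^\ast\sO(i)$. In $\Jac^{g-1}(C)$, let $\Theta$ be the locus where $H^0(L)\neq0$, and let $\Delta$ be the locus where the shifted Petri map
$$H^0(L(1))\otimes H^0(L^\ast(1)\otimes K_C)\longrightarrow H^0(K_C(2))$$
is not bijective. Let $\sigma$ act by $L\mapsto(\ol{\sigma^\ast L})^\ast\otimes K_C$, and set
$$J(C)=\bigl(\Jac^{g-1}(C)\setminus(\Theta\cup\Delta)\bigr)^\sigma.$$

\begin{mtheorem}
Let $PU(k)$ act freely and triholomorphically on a connected hypercomplex manifold $M$, with complex structures $I_\zeta$, $\zeta\in\oP^1$. Assume that:
\begin{itemize}
\item[(i)] for each $\zeta$, the local action of $PGL(k,\cx)$ on $(M,I_\zeta)$ is infinitesimally transitive, and its infinitesimal stabilisers are centralisers of regular elements;
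\item[(ii)] for generic $\zeta$, these stabilisers are Cartan subalgebras.
\end{itemize}
Then:
\begin{itemize}
\item[(a)] $M$ determines an admissible curve $C$, a finite covering $\hat M\to M$, and a local diffeomorphism $\hat M/PU(k)\to J(C)$.
\item[(b)] Suppose that transitivity holds globally, in the sense that some $(M,I_\zeta)$ is equivariantly biholomorphic to an open subset of a regular semisimple adjoint orbit. Then $\hat M=M$, and this canonical map is an isomorphism of $M/PU(k)$ onto an open subset of $J(C)$.
\end{itemize}
Conversely:
\begin{itemize}
\item[(c)] Every admissible curve $C$ determines a principal $PU(k)$-bundle $M(C)$ over an open subset of $J(C)$, with an invariant hypercomplex structure satisfying {\rm(i)} and {\rm(ii)}. If a fibre $\pi^{-1}(\zeta)$ does not embed in a line, then the stabiliser at this $\zeta$ is only isomorphic, as a Lie algebra, to the centraliser of a regular element. Over small open subsets of the base, transitivity holds globally.
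\end{itemize}
The map in {\rm(a)} is induced by a triholomorphic local diffeomorphism $\hat M\to M(C)$.
\end{mtheorem}

This is Theorem A of \cite{B}, with two words of its hypothesis (i) made precise. The first is ``transitive''. The setting announced in the abstract of \cite{B} is that of (b), and the proof of \cite[Lemma 3.4]{B} uses a group element carrying one given point of $M$ to another. Some global assumption is indispensable: under infinitesimal transitivity alone the map to $J(C)$ need not be injective (Remark \ref{counter}). The second is that \cite{B} asks for stabilisers ``isomorphic'' to centralisers of regular elements. Its proof of the direct statement uses equality, as ours does. In the converse, equality requires the fibres of $\pi$ to embed in a line, which they do for smooth curves and for all curves arising in (a). As in \cite{B}, the open subset in (c) is allowed to be empty.

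The proof in \cite{B} builds a $2$-Kronecker structure on the Hilbert scheme of morphisms $C\to\oP^{k-1}$. It selects the real points by a hermitian form, which must be shown to be nondegenerate, finds the complex structures from normal forms of fat points, and compares the result with $M$ through a complexification. We need none of these steps. Representations of $\pi_\ast\sO_C$ form a twistor space whose fibres are visibly homogeneous and whose real structure is the matrix adjoint, and the exact sequence \eqref{seq} then gives (c). In the other direction, the single equation \eqref{Lax} shows that the curve does not depend on the point of $M$, that the map to $M(C)$ is triholomorphic, and that it is injective.

From \cite{B} we keep, with proofs, the definition of $C$ as the spectrum of the bundle of stabilisers (Lemma \ref{curve}) and the appearance of the Petri map through Serre duality. The passage between matrices and line bundles goes back to Beauville \cite{Beau}, and its compatibility with adjoints is treated in \cite[\S1]{B07}. Bundles of regular centralisers and their abstract spectral covers are due to Donagi and Gaitsgory \cite{DG}. The cocycle computation in Proposition \ref{bundle} is the one familiar from the linearisation of Lax equations \cite{Gr}.

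\section{Background}

We write $V=\cx^k$, $\g=\gl(k,\cx)$, $G=GL(k,\cx)$ and $\zeta'=-1/\bar\zeta$. Actions of $PU(k)$ are viewed as actions of $U(k)$, and infinitesimal stabilisers are taken in $\g$.

\subsection{Hypercomplex structures and twistor lines}\label{tw}
Let $M$ be a hypercomplex manifold, so that $I_{\zeta'}=-I_\zeta$. For $m\in M$, the spaces $(T_mM,I_\zeta)$ form a holomorphic bundle $N_m$ on $\oP^1$. It is a sum of copies of $\sO(1)$, and each vector in $T_mM$ is a holomorphic section of it. We shall use the standard inverse construction \cite[\S3(F)]{HKLR}, \cite{PP}.

\begin{theorem}\label{twistor}
Let $Z\to\oP^1$ be a holomorphic submersion, and let $\tau$ be an antiholomorphic involution of $Z$ lifting the antipodal map. Consider the $\tau$-invariant holomorphic sections $s$ whose normal bundle $N_s$ is a sum of copies of $\sO(1)$. With the topology of uniform convergence they form a manifold $M_Z$, possibly empty, and $T_sM_Z\otimes\cx=H^0(N_s)$. The evaluation map $M_Z\times\oP^1\to Z$ is a local diffeomorphism, and the complex structures pulled back from the fibres $Z_\zeta$ make $M_Z$ hypercomplex.
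\end{theorem}

\subsection{Curves as bundles of algebras}
A finite flat map $\pi:C\to\oP^1$ of degree $k$ amounts to a rank $k$ holomorphic bundle $A=\pi_\ast\sO_C$ of commutative unital algebras, with $C=\Spec A$. The curve is reduced if and only if $A_\zeta\simeq\cx^k$ for generic $\zeta$. The involution $\sigma$ amounts to an antiholomorphic involution $a\mapsto\bar a$ of $A$, consisting of antilinear ring isomorphisms $A_\zeta\to A_{\zeta'}$. The functor $\pi_\ast$ preserves cohomology, and identifies invertible sheaves on $C$ with rank $k$ bundles of $A$-modules whose fibres are cyclic.

Let $C$ be admissible. Then $K_C$ is invertible, and duality for finite maps \cite[Ex.~III.6.10, III.7.2]{Hart} gives isomorphisms of $A$-modules
\begin{equation}\label{dual}
\pi_\ast(L^\ast\otimes K_C)\simeq(\pi_\ast L)^\vee(-2),\qquad \pi_\ast K_C\simeq A^\vee(-2).
\end{equation}
Under them the product $L\otimes(L^\ast\otimes K_C)\to K_C$ sends $v\otimes\lambda$ to $a\mapsto\lambda(av)$. The second isomorphism shows that $A_\zeta^\vee\simeq A_\zeta$ as $A_\zeta$-modules.

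Finally, $\Jac^{g-1}(C)$ is a complex manifold with charts $c\mapsto L\otimes\exp c$, where $c\in H^1(A)\simeq\cx^g$. The involution $\sigma$ is antiholomorphic on it, so its fixed set is a manifold of real dimension $g$.

\section{From algebraic curves to hypercomplex structures}

Let $C$ be admissible and $A=\pi_\ast\sO_C$. Let $Z_\zeta$ be the set of unital algebra homomorphisms $r:A_\zeta\to\g$ for which $V$ has a cyclic vector. Each of them is equivalent to the regular representation of $A_\zeta$. Hence $r$ is injective, $r(A_\zeta)$ is its own commutant, and $G$ acts transitively on $Z_\zeta$ by conjugation.

The union $Z$ of the $Z_\zeta$ is a complex submanifold of the vector bundle $\Hom(A,\g)$, and $Z\to\oP^1$ is a submersion. Indeed, the part of $Z$ on which a given $v\in V$ is cyclic is parametrised by the linear isomorphisms $f:A_\zeta\to V$ with $f(1)=v$, and these form an open subset of an affine bundle over $\oP^1$. We set $r(a)w=f(af^{-1}(w))$, and recover $f$ as $a\mapsto r(a)v$.

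For a holomorphic section $\rho$ of $Z$, the infinitesimal action $\xi\mapsto[\xi,\rho]$ gives an exact sequence
\begin{equation}\label{seq}
0\longrightarrow A\stackrel{\rho}{\longrightarrow}\g\otimes\sO\longrightarrow N_\rho\longrightarrow0.
\end{equation}
Since $C$ is connected and reduced, $H^0(A)=\cx$. Therefore
\begin{equation}\label{Schur}
\text{a constant matrix commuting with $\rho$ is scalar.}
\end{equation}
The section $\rho$ makes $V\otimes\sO(-1)$ an $A$-module with cyclic fibres, so that
$$V\otimes\sO(-1)=\pi_\ast L_\rho$$
for an invertible sheaf $L_\rho$. This sheaf has no cohomology, hence lies in $\Jac^{g-1}(C)\setminus\Theta$. As $\Aut(V\otimes\sO(-1))=G$, two sections give isomorphic sheaves exactly when they are conjugate under $G$.

\begin{lemma}\label{Petri}
$N_\rho$ is a sum of copies of $\sO(1)$ if and only if $L_\rho\notin\Delta$.
\end{lemma}
\begin{proof}
The condition on $N_\rho$ says that $N_\rho(-2)$ has no cohomology. By \eqref{seq}, this means that $H^1(A(-2))\to H^1(\g\otimes\sO(-2))$ is bijective. The Serre dual of this map is
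$$V\otimes V^\vee=\g^\vee\longrightarrow H^0(A^\vee),\qquad v\otimes\lambda\longmapsto\bigl(a\mapsto\lambda(\rho(a)v)\bigr),$$
which by \eqref{dual} is the shifted Petri map of $L_\rho$.
\end{proof}

\subsection{Real sections}
For $r\in Z_\zeta$ and $a\in A_{\zeta'}$, put
$$(\tau r)(a)=r(\bar a)^\ast.$$
This is a representation because $A$ is commutative, and it has a cyclic vector because $A_\zeta^\vee\simeq A_\zeta$. Thus $\tau$ is an antiholomorphic involution of $Z$, and it commutes with $U(k)$. We define $M(C)$ to be the hypercomplex manifold $M_Z$ of Theorem \ref{twistor}. By Lemma \ref{Petri}, its points are the sections $\rho$ with $\rho(\bar a)=\rho(a)^\ast$ and $L_\rho\notin\Delta$.

\begin{proposition}\label{bundle}
The map $\rho\mapsto L_\rho$ makes $M(C)$ a principal $PU(k)$-bundle over an open subset of $J(C)$.
\end{proposition}
\begin{proof}
For any section $\rho$, the direct image of $\ol{\sigma^\ast L_\rho}$ is $V\otimes\sO(-1)$, with $a$ acting by the complex conjugate of the matrix $\rho(\bar a)$. The duality \eqref{dual} transposes this matrix. Hence $\sigma(L_\rho)\simeq L_{\tau\rho}$, and $M(C)$ maps to $J(C)$.

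By \eqref{Schur}, $PU(k)$ acts freely. If $\rho$ and $h\rho h^{-1}$ are both $\tau$-invariant, then taking adjoints shows that $h^\ast h$ commutes with $\rho$. So $h$ is a multiple of a unitary matrix, and the fibres of our map are the $PU(k)$-orbits.

It remains to see that the map is a smooth submersion to $\Jac^{g-1}(C)^\sigma$. Fix $\rho$, and cover $\oP^1$ by finitely many discs $U_i$ such that some $v_i\in V$ is cyclic for $\rho$ over $\ol{U_i}$. For $\tilde\rho$ near $\rho$, define $h_i:U_i\to G$ by $h_i\rho(a)v_i=\tilde\rho(a)v_i$. Then $\tilde\rho=h_i\rho h_i^{-1}$, the $h_i$ depend smoothly on $\tilde\rho$, and $h_i=1$ when $\tilde\rho=\rho$. The $h_i$ are local isomorphisms $L_\rho\to L_{\tilde\rho}$, so $h_i^{-1}h_j$ is a cocycle in $\rho(A)^\times$ representing $L_{\tilde\rho}\otimes L_\rho^\ast$. This proves smoothness.

Differentiating at $\rho$, we find that the $\dot h_i$ are local lifts of $\dot\rho\in H^0(N_\rho)$, and that the variation of the sheaf is the class of $\dot h_j-\dot h_i$. The differential is therefore the connecting map $H^0(N_\rho)\to H^1(A)$ of \eqref{seq}, which is onto since $H^1(\sO)=0$. Thus the image of $T_\rho M(C)$ spans $H^1(A)$ over $\cx$, and has real dimension at least $g$, as required.
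\end{proof}

\subsection{The complex structures}
Evaluation $(M(C),I_\zeta)\to Z_\zeta$ is an equivariant local biholomorphism. Hence $PU(k)$ acts triholomorphically, the local action of $G$ is infinitesimally transitive, and the infinitesimal stabiliser of $\rho$ is $\rho(A_\zeta)$. This is abelian of dimension $k$, as is the centraliser of a regular element. It equals such a centraliser precisely when the algebra $A_\zeta$ has a single generator, that is, when $\pi^{-1}(\zeta)$ embeds in a line. (The function $x^2+y^2$ on the node $xy=0$ has a fibre which does not.) For generic $\zeta$ we have $A_\zeta\simeq\cx^k$, so the stabiliser is a Cartan subalgebra and $Z_\zeta$ is isomorphic to a regular semisimple adjoint orbit.

For the last assertion of (c), let $u\in U(k)$ fix $\rho_\zeta$, where $\rho\in M(C)$. Then $u$ also fixes $\rho_{\zeta'}=\tau\rho_\zeta$. The image of $u\in\g$ in $H^0(N_\rho)$ thus vanishes at two points, hence identically, and $u$ is scalar by \eqref{Schur}. So the local diffeomorphism $M(C)\times\oP^1\to Z$ is injective on the compact set $PU(k)\rho\times\oP^1$, and therefore on $W\times\oP^1$ for some invariant neighbourhood $W$ of $\rho$. Every $(W,I_\zeta)$ is then an open subset of $Z_\zeta$.

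\subsection{Comparison with earlier constructions}
If $C\subset T\oP^1$, then $\rho$ is determined by its value on the fibre coordinate, which is a quadratic matrix polynomial, and $Z$ is the twistor space of \cite{SC}. In general, the basis of $H^0(L_\rho(1))=V$ turns $\rho$ into one of the morphisms $C\to\oP^{k-1}$ used in \cite{B}.

\section{Proof of Theorem A}

Part (c) was proved in the previous section. Now let $M$ satisfy (i) and (ii). For $\xi=\xi_1+i\xi_2$ with $\xi_1,\xi_2\in\fu(k)$, the local action on $(M,I_\zeta)$ is generated by $X^\zeta_\xi=X_{\xi_1}+I_\zeta X_{\xi_2}$, where $X_{\xi_1},X_{\xi_2}$ are the fundamental vector fields. Note that
\begin{equation}\label{real}
X^{\zeta'}_{-\xi^\ast}=X^\zeta_\xi .
\end{equation}
By \S\ref{tw} and (i), evaluating these fields at $m\in M$ gives an exact sequence of holomorphic bundles
\begin{equation}\label{seqM}
0\longrightarrow A_m\longrightarrow\g\otimes\sO\longrightarrow N_m\longrightarrow0.
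\end{equation}
Each fibre $A_{m,\zeta}$ is the centraliser of a regular matrix $c$. It is therefore the $k$-dimensional commutative algebra $\cx[c]$, and $V$ is cyclic over it.

\begin{lemma}\label{curve}
$\Spec A_m$ is an admissible curve, with $\bar a=a^\ast$.
\end{lemma}
\begin{proof}
By \eqref{real}, $a\mapsto a^\ast$ maps $A_{m,\zeta}$ to $A_{m,\zeta'}$, and this defines $\sigma$. Extend a generator $c$ of one fibre to a local section of $A_m$. It generates the nearby fibres, so the curve is locally the plane curve $\det(\eta-c(\zeta))=0$, and hence lci. It is reduced by (ii). A global section of $A_m$ is a constant $\xi$ with $X_{\xi_1}\pm I_\zeta X_{\xi_2}=0$ at $m$. Since $PU(k)$ acts freely, $\xi$ is scalar, and the curve is connected. Finally, $N_m\simeq\sO(1)^{\oplus(k^2-k)}$ gives $\chi(A_m)=k^2-2(k^2-k)=1-g$.
\end{proof}

\begin{lemma}\label{transport}
A path $m(t)$, $0\leq t\leq1$, in $M$ determines an isomorphism of bundles of algebras $A_{m(0)}\to A_{m(1)}$. It commutes with $\ast$ and depends only on the homotopy class of the path.
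\end{lemma}
\begin{proof}
By \eqref{seqM}, near any point of $\oP^1$ we can choose $\xi(t,\zeta)\in\g$, smooth in $t$ and holomorphic in $\zeta$, such that $X^\zeta_\xi=\dot m(t)$ at $m(t)$. (Choose it locally in $t$ and use a partition of unity.) Solve $\dot h=\xi h$ with $h(0,\zeta)=1$. For each $\zeta$ the path is traced out by the local action of $h(t,\zeta)$, so conjugation by $h(t,\zeta)$ carries $A_{m(0),\zeta}$ onto $A_{m(t),\zeta}$. This isomorphism of algebras is holomorphic in $\zeta$, and the image $a(t)$ of $a(0)$ is characterised by
\begin{equation}\label{Lax}
\dot a=[\xi,a].
\end{equation}
Two choices of $\xi$ differ by an element of $A_{m(t),\zeta}$, which commutes with $a(t)$. Hence the isomorphism does not depend on the choice, and is defined over all of $\oP^1$. By \eqref{real} we may use $-\xi^\ast$ at $\zeta'$, and $\dot a^\ast=[-\xi^\ast,a^\ast]$ shows that it commutes with $\ast$.

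Let $A_{m,\zeta}\simeq\cx^k$. Near this $\zeta$ the sheaf of algebras $A_m$ is $\sO^{\oplus k}$, so an automorphism of $A_m$ acts there by a permutation, which determines it everywhere. Thus
\begin{equation}\label{rigid}
\Aut(A_m)\longrightarrow\Aut(A_{m,\zeta})\simeq S_k\quad\text{is injective.}
\end{equation}
In particular there are only finitely many isomorphisms $A_{m(0)}\to A_{m(1)}$. Ours depends smoothly on any parameters in the path, so it is constant under homotopies.
\end{proof}

We can now prove (a). Fix $m_0\in M$ and put $A=A_{m_0}$, $C=\Spec A$; by Lemma \ref{transport} another base point gives an isomorphic curve. Let $\hat M$ be the set of pairs $(m,\rho)$, where $\rho:A\to A_m$ is the isomorphism given by some path from $m_0$ to $m$. It is the finite covering of $M$ defined by the monodromy $\pi_1(M,m_0)\to\Aut(A)$. Along a path $u(t)m$ with $u(t)\in U(k)$ and $u(0)=1$ we may take $h=u$. Hence $PU(k)$ acts on $\hat M$ by $(m,\rho)\mapsto(um,u\rho u^{-1})$.

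Since $A_m\subset\g\otimes\sO$ and $\rho$ commutes with $\ast$, each $\rho$ is a $\tau$-invariant section of $Z$. Comparing \eqref{seq} with \eqref{seqM} gives $N_\rho\simeq N_m$, so $\rho\in M(C)$. We obtain a smooth equivariant map
$$\Psi:\hat M\longrightarrow M(C),\qquad (m,\rho)\longmapsto\rho.$$
By \eqref{Lax}, the differential of $(m,\rho)\mapsto\rho_\zeta\in Z_\zeta$ sends $X^\zeta_\xi$ to $[\xi,\rho_\zeta]$. Both tangent spaces are $\g/A_{m,\zeta}$ as complex vector spaces, and the differential is the identity. So $\Psi$ is a local biholomorphism for every $I_\zeta$. Dividing by $PU(k)$ and applying Proposition \ref{bundle} proves (a) and the last sentence of the theorem.

For (b), let $x:(M,I_\zeta)\to\g$ be the given embedding into an adjoint orbit. It is equivariant and holomorphic, so $dx(X^\zeta_\xi)=[\xi,x]$ for all $\xi\in\g$. Thus $A_{m,\zeta}$ is the centraliser of $x(m)$, and $x(m(t))$ solves \eqref{Lax} along every path. Consequently
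$$\rho_\zeta\bigl(x(m_0)\bigr)=x(m)\quad\text{for all }(m,\rho)\in\hat M.$$
Since $x$ is injective, $\rho$ determines $m$, and $\Psi$ is injective. Since $x(m_0)$ generates $A_\zeta\simeq\cx^k$, the point $m$ determines $\rho_\zeta$, and hence $\rho$ by \eqref{rigid}. So $\hat M=M$, and $\Psi$ is an equivariant isomorphism of $M$ onto an open subset of $M(C)$. Proposition \ref{bundle} identifies $M/PU(k)$ with an open subset of $J(C)$, and the theorem is proved.\qed

\begin{remark}\label{counter}
The conclusion of (b) does not follow from (i) and (ii) alone. Let $k\geq3$, so that $g\geq4$, and let $M$ satisfy (i) and (ii); examples are given in \cite{SC,B07}. Inside a coordinate ball of the $g$-dimensional manifold $M/PU(k)$, choose an open subset $B\simeq S^1\times\oR^{g-1}$. Pull $M$ back to the universal cover of $B$. The result is a connected hypercomplex manifold with a free triholomorphic action, and it satisfies (i) and (ii). Its map to $J(C)$ factors through $B$, and so has infinite fibres.
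\end{remark}

\begin{remark}
Suppose only that some $(M,I_\zeta)$ is an open subset of a homogeneous space $G/H$, where $H$, the stabiliser of $m_0$, may be disconnected. In the notation of Lemma \ref{transport}, $m=hH$ and $\rho_\zeta$ is conjugation by $h$. The stabiliser of the inclusion $A_\zeta\subset\g$ is $A_\zeta^\times$, which is the identity component of $H$. So $\rho$ still determines $m$, and $\hat M/PU(k)$ is an open subset of $J(C)$. In this case $M/PU(k)$ is the quotient of that subset by the monodromy group, a finite group of automorphisms of $(C,\pi,\sigma)$. We do not know whether this group can be nontrivial.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Beau} A. Beauville, \emph{Jacobiennes des courbes spectrales et syst\`emes hamiltoniens compl\`etement int\'egrables}, Acta Math. 164 (1990), 211--235.

\bibitem{B07} R. Bielawski, \emph{Reducible spectral curves and the hyperk\"ahler geometry of adjoint orbits}, J. London Math. Soc. 76 (2007), 719--738; arXiv:math/0605309.

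\bibitem{B} R. Bielawski, \emph{Invariant hypercomplex structures and algebraic curves}, arXiv:2104.11147.

\bibitem{BF} R. Bielawski and L. Foscolo, \emph{Deformations of hyperk\"ahler cones}, arXiv:2012.14895.

\bibitem{Biq} O. Biquard, \emph{Sur les \'equations de Nahm et la structure de Poisson des alg\`ebres de Lie semi-simples complexes}, Math. Ann. 304 (1996), 253--276.

\bibitem{SC} S. D'Amorim Santa-Cruz, \emph{Twistor geometry for hyperk\"ahler metrics on complex adjoint orbits}, Ann. Global Anal. Geom. 15 (1997), 361--377.

\bibitem{DG} R. Donagi and D. Gaitsgory, \emph{The gerbe of Higgs bundles}, Transform. Groups 7 (2002), 109--153; arXiv:math/0005132.

\bibitem{Gr} P. A. Griffiths, \emph{Linearizing flows and a cohomological interpretation of Lax equations}, Amer. J. Math. 107 (1985), 1445--1484.

\bibitem{Hart} R. Hartshorne, \emph{Algebraic Geometry}, Springer, New York, 1977.

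\bibitem{HKLR} N. J. Hitchin, A. Karlhede, U. Lindstr\"om and M. Ro\v cek, \emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. 108 (1987), 535--589.

\bibitem{Kov} A. G. Kovalev, \emph{Nahm's equations and complex adjoint orbits}, Quart. J. Math. Oxford 47 (1996), 41--58.

\bibitem{Kr1} P. B. Kronheimer, \emph{A hyper-K\"ahlerian structure on coadjoint orbits of a semisimple complex group}, J. London Math. Soc. 42 (1990), 193--208.

\bibitem{Kr2} P. B. Kronheimer, \emph{Instantons and the geometry of the nilpotent variety}, J. Differential Geom. 32 (1990), 473--490.

\bibitem{PP} H. Pedersen and Y. S. Poon, \emph{Deformations of hypercomplex structures}, J. Reine Angew. Math. 499 (1998), 81--99.

\end{thebibliography}

\end{document}
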